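\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}

\title{Simplicity of crossed products by groups of integer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when the reduced crossed product of a unital C*-algebra by a subgroup of $\GL_n(\Z)$ is simple. This covers all virtually polycyclic groups and all arithmetic groups, with no separability or untwisting hypothesis. Apart from non-minimality and the obstruction found by Geffen and Ursu, the only obstructions come from free abelian subgroups acting innerly on a corner of the injective envelope. The main tool is a rigidity theorem of Furstenberg--Berend type for affine torus extensions of arbitrary minimal systems. We also characterize simplicity of the reduced twisted group C*-algebras of these groups.
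\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Boundary theory has led to a good understanding of simplicity for reduced group C*-algebras \cite{KK,BKKO} and for crossed products of commutative C*-algebras \cite{Kawabe,BrayKennedy}. Less is known about $A\rtimes_\lambda G$ for noncommutative $A$, since a crossed product can be simple even when every group element acts innerly. Kennedy and Schafhauser \cite{KS} characterized simplicity by the faithfulness of all equivariant pseudo-expectations, and obtained dynamical conditions when a cohomological obstruction vanishes. Amrutam, Khosravi and Naghavi \cite{AKN} recently characterized uniqueness of the pseudo-expectation by an averaging property.

Geffen and Ursu \cite{GU} found an explicit dynamical criterion that needs no untwisting hypothesis. They determined when the crossed product of a minimal action is prime, and deduced a simplicity criterion for FC-hypercentral groups. Kennedy, Kroell and Sehnem \cite{KKS} then removed minimality, characterizing primality in general and the ideal intersection property for FC-hypercentral groups. A finitely generated FC-hypercentral group is virtually nilpotent, and beyond this class primality no longer detects simplicity. For example, the group C*-algebras of $\Z^2\rtimes\mathrm{SL}_2(\Z)$ and of a hyperbolic mapping torus group $\Z^2\rtimes\Z$ are prime but not simple.

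We solve the problem for every group that embeds in some $\GL_n(\Z)$. This class contains all virtually polycyclic groups, and hence all finitely generated FC-hypercentral groups. It also contains all arithmetic groups, semisimple or not, and all of their subgroups. As in \cite{GU}, the conditions describe the failure of simplicity in terms of the injective envelope $I(A)$.

\begin{notation}
Let $G$ act on a unital C*-algebra $A$. An \emph{implementing pair} $(p,u)$ for $r\in G$ consists of a non-zero $r$-invariant central projection $p\in I(A)$ and a unitary $u\in I(A)p$ such that $r$ acts on $I(A)p$ as $\Ad u$. The condition of Geffen and Ursu is:
\begin{itemize}
\item[(C1)] Some $r\ne e$ with finite conjugacy class has an implementing pair that is fixed by the centralizer $C_G(r)$.
\end{itemize}
An \emph{inner datum} $(G_0,H,p,u)$ consists of a finite-index subgroup $G_0\le G$, a normal subgroup $H\cong\Z^d$ of $G_0$ with $d\geq1$, a non-zero $G_0$-invariant central projection $p\in I(A)$, and a homomorphism $u\colon H\to U(I(A)p)$ such that $(p,u_h)$ implements $h$ for each $h\in H$. We add an equivariance condition and a rank one condition:
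\begin{itemize}
\item[(E)] There is an inner datum with $g\cdot u_h=u_{ghg^{-1}}$ for all $g\in G_0$ and $h\in H$.
\item[(R)] There is an inner datum such that $C_{G_0}(H)$ fixes every $u_h$, and $G_0/C_{G_0}(H)\le\GL_d(\Z)$ is generated by one matrix, which has an eigenvalue of modulus greater than $1$.
\end{itemize}
\end{notation}

\begin{thmintro}\label{thm:A}
Let $G$ be a subgroup of $\GL_n(\Z)$ acting minimally on a unital C*-algebra $A$. Then $A\rtimes_\lambda G$ fails to be simple if and only if one of {\rm(C1)}, {\rm(E)} and {\rm(R)} holds.
\end{thmintro}

Minimality is necessary for simplicity, so this decides the question for all actions of these groups on unital C*-algebras. Cyclicity matters in (R): in Section~\ref{sec:example} we construct simple crossed products satisfying the same condition with two commuting matrices in place of one. We do not obtain a criterion for arbitrary groups, or for the intersection property of non-minimal actions.

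The ideals missed by (C1) are essential, so they cannot be detected by central projections. We push them down to the crossed product by a free abelian subgroup $H$, where they become closed invariant subsets of a torus bundle with fibre $\widehat H$. We must then extract exactly equivariant unitaries from an arbitrary closed invariant set. This is a problem of the same kind as Furstenberg's $\times2,\times3$ theorem \cite{Furstenberg}, but over a base about which nothing is known except minimality.

Let $G$ act on a torus $T$ by automorphisms and on a compact Hausdorff space $X$ by homeomorphisms. An \emph{affine extension} is an action on $X\times T$ of the form
\[
g(x,t)=(gx,\;gt+c(g,x)),
\]
with each $c(g,\cdot)$ continuous. Call an action on a non-trivial torus \emph{totally irreducible} if no finite-index subgroup preserves a proper non-trivial subtorus. Call it \emph{rigid} if, in addition, the image of $G$ in the automorphism group is not virtually cyclic. Finite groups count as virtually cyclic.

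\begin{thmintro}\label{thm:B}
Let $X\times T$ be an affine extension, and let $S\le T$ be an invariant subtorus on which the action is rigid. Suppose that $X\times T/S$ is minimal and $X\times T$ is not. Then there are a finite-index subgroup $G'\le G$, a non-empty clopen $G'$-invariant set $X'\subseteq X$, a $G'$-equivariant surjective homomorphism $\pi\colon T\to S$, and a continuous map $s\colon X'\to S$ such that
\[
s(gx)=g\,s(x)+\pi(c(g,x))\qquad(g\in G',\ x\in X').
\]
\end{thmintro}

This is an analogue of the classical minimality criterion for compact abelian group extensions \cite{Parry}, where the linear part is trivial. It builds on the rigidity of closed invariant subsets of tori, due to Berend \cite{Berend} and Wang \cite{Wang} for abelian groups, and to Guivarc'h and Starkov \cite{GS} and Muchnik \cite{Muchnik} for non-abelian groups.

For simple coefficient algebras, neither $I(A)$ nor condition (R) is needed.

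\begin{corintro}\label{cor:C}
Let $G\le\GL_n(\Z)$ act on a unital simple C*-algebra $A$. Then $A\rtimes_\lambda G$ fails to be simple if and only if {\rm(C1)} or {\rm(E)} holds with $p=1$ and with unitaries in $A$.
\end{corintro}

The same result settles, for these groups, the simplicity problem for twisted group algebras studied by B\'edos and Omland \cite{BO}. A $2$-cocycle $\sigma$ satisfies \emph{Kleppner's condition} if no $r\ne e$ with finite conjugacy class has $\sigma(r,g)=\sigma(g,r)$ for all $g\in C_G(r)$.

\begin{corintro}\label{cor:D}
Let $G\le\GL_n(\Z)$, let $\sigma\in Z^2(G,\T)$, and let $(w_g)$ be the canonical unitaries of $C^*_\lambda(G,\sigma)$. This algebra fails to be simple if and only if one of the following holds:
\begin{enumerate}
\item Kleppner's condition fails.
\item There are a finite-index subgroup $G_0$, a normal subgroup $H\cong\Z^d$ of $G_0$ with $d\geq1$, and a homomorphism $h\mapsto z_h\in\T w_h$ on $H$, such that $w_gz_hw_g^*=z_{ghg^{-1}}$ for all $g\in G_0$ and $h\in H$.
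\end{enumerate}
\end{corintro}

\section{Preliminaries}

All crossed products are reduced, and we drop the subscript $\lambda$. Ideals are closed and two-sided. A C*-algebra is \emph{$G$-simple} if it has no non-trivial $G$-invariant ideal, that is, if the action is minimal.

Suppose that $G$ acts on $M$ and $L\lhd G$. Then $G$ acts on $M\rtimes L$ by conjugation with the unitaries $\lambda_g$. If $I\subseteq M\rtimes L$ is an invariant ideal, the canonical expectation maps the ideal of $M\rtimes G$ generated by $I$ onto $I$. Thus distinct invariant ideals generate distinct ideals.

\subsection{Injective envelopes}\label{sec:env}

We use Hamana's theory \cite{Hamana} as presented in \cite[Section~2]{GU}. Suppose that $A$ is unital and $G$-simple. The algebra $I(A)$ is injective and monotone complete, and the action extends to it. The algebras $I(A)$, $Z(A)$ and $Z(I(A))$ are $G$-simple \cite[Proposition~2.15]{GU}. We need two further results.
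\begin{itemize}
\item $A\rtimes G$ is simple if and only if $I(A)\rtimes G$ is simple \cite[Theorem~3.2]{Bryder}.
\item $I(A)\rtimes G$ is prime if and only if (C1) fails \cite[Theorem~C and Proposition~2.14]{GU}.
\end{itemize}

If a group $L$ acts on a monotone complete algebra $M$, we write $M\bar\rtimes L$ for the monotone complete crossed product. It contains $M\rtimes L$ and consists of the formal sums $\sum_t a_t\lambda_t$ whose associated matrices are bounded.

For an ideal $J$ of $M\rtimes L$, let $q_J\in M\bar\rtimes L$ be the supremum of the positive part of the open unit ball of $J$. This is a projection that commutes with $M\rtimes L$ and acts as a unit on $J$. Orthogonal ideals give orthogonal projections \cite[Propositions~4.1 and~4.3]{GU}.

\subsection{Subgroups of finite index}

The following arguments are standard.

\begin{lemma}\label{lem:index}
Let $M$ be unital and $G$-simple, and let $G_1\le G$ have finite index.
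\begin{enumerate}
\item $M$ is a finite direct sum of $G_1$-simple algebras.
\item If $G_1$ is normal and $M\rtimes G$ is simple, then $M\rtimes G_1$ has finitely many ideals.
\item If $G_1$ is normal, $M\rtimes G$ is prime, and $M\rtimes G_1$ is a finite direct sum of simple algebras, then $M\rtimes G$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), it suffices to treat normal $G_1$. A maximal $G_1$-invariant ideal has finitely many translates. They are pairwise comaximal and have zero intersection, so the Chinese remainder theorem applies. For (2), apply (1) to the $G$-simple algebra $M\rtimes G_1$, on which $G_1$ acts innerly.

For (3), put $B=M\rtimes G$ and $B_1=M\rtimes G_1$. Algebraically, $B=\bigoplus_{gG_1}B_1\lambda_g$ is a finite direct sum of simple $B_1$-bimodules. Any ideal $J$ of $B$ is therefore the range of a $B_1$-bimodule projection $\Phi$. The map
\[
\Psi(b)=[G:G_1]^{-1}\sum_{gG_1}\lambda_g\Phi(\lambda_g^*b)
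\]
is a left $B$-linear projection onto $J$. Hence $\Psi(1)$ is a right unit for $J$. It follows that $J$ is unital, and so is a direct summand of $B$. Primality gives $J=0$ or $J=B$.
\end{proof}

\subsection{Linear groups}\label{sec:linear}

Let $G\le\GL_n(\Z)$. It has a torsion-free normal subgroup $G_1$ of finite index whose Zariski closure $\mathbf G$ is connected. Let $\mathbf U$ be the unipotent radical of $\mathbf G$, and put
\[
N=G_1\cap\mathbf U,\qquad R=\{g\in G_1: g\mathbf U\text{ is central in }\mathbf G/\mathbf U\}.
\]
Then $N$ is finitely generated, torsion-free and nilpotent, and $[G_1,R]\le N$.

The group $G_1/R$ is Zariski dense in a connected semisimple group with trivial center, so its amenable radical is trivial by the Tits alternative. Linear groups with trivial amenable radical are C*-simple \cite{BKKO}. A reduced twisted crossed product of a unital algebra by a minimal action of a C*-simple group is simple \cite{BK}. Since $M\rtimes G_1$ is a twisted crossed product of $M\rtimes R$ by $G_1/R$ \cite{Bedos}, we obtain, for any unital $G_1$-algebra $M$,
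\begin{equation}\label{eq:radical}
M\rtimes R\text{ is $G_1$-simple}\quad\Longrightarrow\quad M\rtimes G_1\text{ is simple}.
\end{equation}

We also need loxodromic elements \cite[Chapter~6]{BQ}. Let $\Gamma$ be Zariski dense in a connected reductive real algebraic group. The loxodromic elements of $\Gamma$ form a Zariski dense set \cite{Prasad}, which is closed under inversion. Fix such an element $a$ and an irreducible real algebraic representation. Let $E$ be the sum of the generalized eigenspaces of $a$ of largest modulus, and let $P$ be the spectral projection onto $E$. For a suitable Euclidean norm on $E$,
\begin{equation}\label{eq:lox}
Pg|_E\text{ is a non-negative multiple of an isometry, for every }g\in\Gamma.
\end{equation}
Indeed, $E$ is the highest restricted weight space. For $g$ in the open Bruhat cell, $Pg|_E$ is the action of its Levi component, which is the product of a positive scalar and an element of a fixed compact group. Density of the cell gives \eqref{eq:lox}.

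\section{Invariant ideals and inner subgroups}\label{sec:ideals}

In this section $G$ is any discrete group and $M$ is an injective $G$-simple C*-algebra. Write $Z(M)=C(X)$, so that $X$ is minimal. For $D\lhd G$, let $\Delta_D(M)$ be the set of $t\in D$ that have a finite $D$-conjugacy class and a $C_D(t)$-invariant implementing pair in $M$.

The first lemma extends \cite[Lemma~5.2]{GU} to normal subgroups, which need not act minimally.

\begin{lemma}\label{lem:support}
Let $L\lhd D\lhd G$, and let $q=\sum_t x_t^*\lambda_t\in M\bar\rtimes L$ be a $D$-invariant projection commuting with $M\rtimes L$. If $x_t\neq0$, then $t\in\Delta_D(M)$.
\end{lemma}

\begin{proof}
Comparing coefficients gives $x_ty=(t\cdot y)x_t$ for $y\in M$, and $d\cdot x_t=x_{dtd^{-1}}$ for $d\in D$. If $x_t\ne0$, its polar decomposition gives an implementing pair \cite[Theorem~2.19]{GU}, which is $C_D(t)$-invariant by uniqueness.

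It remains to show that the $D$-class $\mathcal C$ of $t$ is finite. The elements $f_s=x_s^*x_s$ are central. All of their finite sums are bounded by the identity coefficient of $qq^*$, and hence by $1$. The union of the $D$-minimal subsets of $X$ is $G$-invariant, so it is dense. Choose a $D$-minimal set $X_0$ on which $f_t$ does not vanish identically.

By compactness there are a finite set $F\subseteq\mathcal C$ and $\varepsilon>0$ with $\sum_{s\in F}f_s\geq\varepsilon$ on $X_0$. Every $D$-conjugate of $F$ has the same property. If $\mathcal C$ were infinite, Neumann's lemma would give infinitely many pairwise disjoint conjugates of $F$, contradicting the bound.
\end{proof}

Combining this with the dual action method of Olesen and Pedersen \cite{OP} gives an intersection theorem in the spirit of those of Zalesskii for group rings \cite[Chapter~9]{Passman}.

\begin{proposition}\label{prop:intersection}
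Let $D\lhd G$, and let $K\le L$ be normal subgroups of $D$ with $[D,L]\le K$ and $\Delta_D(M)\cap L\subseteq K$. Then every non-zero $D$-invariant ideal $J$ of $M\rtimes L$ has non-zero intersection with $M\rtimes K$.
\end{proposition}

\begin{proof}
The compact group $\widehat{L/K}$ acts on $M\rtimes L$ and on $M\bar\rtimes L$ by $\beta_\chi(a\lambda_t)=\chi(t)a\lambda_t$. This action commutes with $D$, and averaging it gives a faithful expectation of $M\rtimes L$ onto $M\rtimes K$. Suppose that $J\cap(M\rtimes K)=0$. Then $\bigcap_\chi\beta_\chi(J)=0$.

Choose $b\in J_+$ of norm one, and a neighborhood $U$ of the trivial character on which $\norm{\beta_\chi(b)-b}<1/2$. The $D$-invariant ideal $J_U=\bigcap_{\chi\in U}\beta_\chi(J)$ contains $(b-1/2)_+\ne0$. By compactness, finitely many translates of $J_U$ have zero intersection. Thus there are characters $\chi_1,\dots,\chi_{m+1}$ such that
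\[
J'=\bigcap_{i\le m}\beta_{\chi_i}(J_U)\ne0
\quad\text{and}\quad J'\cap\beta_{\chi_{m+1}}(J_U)=0.
\]
For $\chi=\chi_{m+1}\chi_1^{-1}$, the ideals $J'$ and $\beta_\chi(J')$ are orthogonal. Hence the non-zero $D$-invariant projection $q_{J'}$ is orthogonal to $\beta_\chi(q_{J'})$. But $q_{J'}$ is supported on $K$ by Lemma~\ref{lem:support}, so it is fixed by $\beta_\chi$. This is a contradiction.
\end{proof}

Next we make the inner part of a free abelian subgroup constant over $X$.

\begin{lemma}\label{lem:constant}
Let $H\le D$ be normal subgroups of $G$, where $H$ is free abelian of finite rank and central in $D$. Let $h_0\in H\cap\Delta_D(M)$. Then there are a finite-index subgroup $G'\supseteq D$, a subgroup $H'\le H$ that contains $h_0$ and is normal in $G'$, and a non-zero $G'$-invariant central projection $p$, such that:
\begin{enumerate}
\item $Mp$ is $G'$-simple and $H\cap\Delta_D(Mp)=H'$;
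\item the action of $H'$ on $Mp$ is implemented by a homomorphism $u\colon H'\to U(Mp)$ with $D$-invariant values.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h\in H$ there is a largest central projection $p_h$ on which $h$ is implemented by a $D$-invariant unitary. To obtain it, add up a maximal family of $D$-invariant implementing pairs with orthogonal projections. We have $p_hp_k\le p_{hk^{-1}}$ and $g\cdot p_h=p_{ghg^{-1}}$. So $H_x=\{h:p_h(x)=1\}$ is a subgroup, and $H_{gx}=gH_xg^{-1}$.

Let $H'$ be maximal among the groups $H_x$ containing $h_0$. Since $H'$ is finitely generated, the set
\[
X'=\{x:H_x\supseteq H'\}=\{x:H_x=H'\}
\]
is clopen. Its translates are equal or disjoint, and they cover $X$, so there are finitely many. Let $G'$ be its stabilizer and let $p=1_{X'}$. Then (1) holds.

Choose $D$-invariant implementing unitaries in $Mp$ for a basis of $H'$. They commute, because $u_hu_ku_h^*=h\cdot u_k=u_k$. This gives (2).
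\end{proof}

Suppose now that $H\lhd G$ is free abelian of finite rank, and that its action is implemented by a homomorphism $u\colon H\to U(M)$. Put $T=\widehat H$. The unitaries $z_h=u_h^*\lambda_h$ are central in $M\rtimes H$. Identifying $z_h$ with the character $h$ of $T$ gives
\[
M\rtimes H=M\otimes C(T),\qquad Z(M\rtimes H)=C(X\times T).
\]
Moreover,
\begin{equation}\label{eq:affine}
g\cdot z_h=\bigl((g\cdot u_h)^*u_{ghg^{-1}}\bigr)z_{ghg^{-1}}.
\end{equation}
The coefficient in parentheses lies in $C(X)$ and is multiplicative in $h$. Thus $X\times T$ is an affine extension whose linear part is dual to conjugation on $H$.

\begin{lemma}\label{lem:center}
In this situation, $M\rtimes H$ is $G$-simple if and only if $X\times T$ is minimal.
\end{lemma}

\begin{proof}
The center of a unital $G$-simple algebra is $G$-simple. Conversely, let $J$ be a non-trivial invariant ideal. Then $J\cap M=0$. By injectivity, the set $\mathcal E$ of conditional expectations $M\otimes C(T)\to M$ vanishing on $J$ is non-empty. It is $G$-invariant, and its members map $C(X\times T)$ into $C(X)$. Hence
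\[
J_0=\{f\in C(X\times T):E(f^*f)=0\text{ for all }E\in\mathcal E\}
\]
is a proper invariant ideal. We show that it is non-zero.

Regard a non-zero $b\in J_+$ as a function $T\to M$. Choose $t_0$ and $0<\varepsilon<\norm{b(t_0)}$, and put $a=(b(t_0)-\varepsilon)_+$. Let $f\in C(T)_+$ be non-zero and supported where $\norm{b(t)-b(t_0)}<\varepsilon$. Every irreducible representation that kills $b$ also kills $a\otimes f$, so $a\otimes f\in J$. Thus $aE(1\otimes f)=0$ for all $E\in\mathcal E$. If $p$ is the central cover of $a$, this gives $pE(1\otimes f)=0$. So $0\ne p\otimes f^{1/2}\in J_0$.
\end{proof}

\section{Minimal sets of affine extensions}

For an action on a torus with Lie algebra $V$, let $V^0$ be the subspace of vectors with bounded orbit. The next proposition is a form of the theorems in \cite{Berend,Wang,GS,Muchnik}. We include a proof because we must allow both $V^0\ne0$ and non-abelian groups. The strategy of producing a line from vectors that accumulate at zero comes from those papers.

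\begin{proposition}\label{prop:ID}
Suppose that a group acts rigidly on $T=V/\Lambda$. Let $Z\subseteq T$ be closed and invariant, with preimage $\widetilde Z\subseteq V$. If there are $v_i\in\widetilde Z\setminus V^0$ with $v_i\to0$, then $Z=T$.
\end{proposition}

\begin{proof}
Let $\Gamma\le\GL(V)$ be the image of the group. After passing to finite index, we may assume that its Zariski closure is connected. Irreducibility over $\mathbb Q$ implies that $V=V_1\oplus\dots\oplus V_m$ is a sum of irreducible real representations, so the closure is reductive. Passing to a subsequence, assume that $\Gamma$ is unbounded on $V_1$ and that every $v_i$ has a non-zero component in $V_1$.

Choose a loxodromic $a\in\Gamma$. Let $\rho_j$ be its spectral radius on $V_j$, let $E_j$ and $P_j$ be as in \eqref{eq:lox}, and put $P=\bigoplus P_j$. We can arrange that $\rho_1>1$. If $|\det|$ is non-trivial on $\Gamma|_{V_1}$, use Zariski density to choose $a$ with $|\det(a|_{V_1})|>1$. If it is trivial, then $\rho_1\le1$ would give $E_1=V_1$, and \eqref{eq:lox} would make $\Gamma$ bounded on $V_1$.

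\emph{Step 1: a vector in the leading eigenspaces.}
Given unit vectors $y_j\in V_j$, the sets $\{g\in\Gamma:P_jgy_j\ne0\}$ are non-empty and Zariski open, so they have a common element. By compactness, finitely many elements $g$ suffice for all choices of the $y_j$, with a uniform lower bound. Applying these elements to the $v_i$, we may assume that
\[
\norm{P_jv_{i,j}}\geq c\norm{v_{i,j}}\qquad\text{for all }i,j,
\]
where $c>0$ and $v_{i,j}$ is the component of $v_i$ in $V_j$.

Let $n_i\geq0$ be least with $\norm{a^{n_i}Pv_i}\geq1$. Then $n_i\to\infty$, these norms are bounded, and $a^{n_i}(1-P)v_i\to0$. A limit point of $a^{n_i}v_i$ is a non-zero vector in $\widetilde Z\cap\bigoplus_{\rho_j>1}E_j$. Among all such vectors, choose $w=\sum w_j$ with the fewest non-zero components. From now on we keep only the summands $V_j$ with $w_j\ne0$, and put $E=\bigoplus E_j$.

\emph{Step 2: a group preserving $\widetilde Z\cap E$.}
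Put $\kappa(g)=Pg|_E$, and write $a|_{E_j}=\rho_jk_j$ with $k_j$ orthogonal. Along a sequence $n\to\infty$ for which all $k_j^n\to1$, we have $a^nga^{-n}v\to\kappa(g)v$ for $v\in E$. Thus $\kappa(g)$ maps $\widetilde Z\cap E$ into itself.

The set $\Omega=\{g\in\Gamma:\kappa(g)\text{ is invertible}\}$ is Zariski dense. For $g\in\Omega$, write the similarity ratio of $\kappa(g)$ on $E_j$ as $\rho_j^{\theta_j}$. All the $\theta_j$ are equal. Otherwise, with $\theta=\max\theta_j$, the vectors $a^{-\lfloor n\theta\rfloor}\kappa(g)^nw$ would have a non-zero limit point with fewer components than $w$. So $\kappa(\Omega)$ lies in
\[
\Bigl\{\bigoplus\rho_j^\theta o_j:\theta\in\R,\ o_j\in O(E_j)\Bigr\}\cong\R\times\prod O(E_j).
\]

Let $L$ be the closed subsemigroup generated by $\kappa(\Omega)$. It contains $a|_E=(1,k)$ and its inverse. We claim that $L$ is a group. For $l=(\theta,o)\in L$, positive multiples of $(\theta,o,1)$ come arbitrarily close to the identity in the compact abelian group
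\[
\bigl(\R\times\overline{\langle o\rangle}\times\overline{\langle k\rangle}\bigr)/\langle(1,1,k)\rangle.
\]
Hence elements $l^na^{n'}$ with $n\geq1$ and $n'\in\Z$ approach $1$, which gives $l^{-1}\in L$. So $L$ is a Lie group, and $Lw\subseteq\widetilde Z$.

\emph{Step 3: the identity component $L^\circ$ moves $w$.}
Suppose that it fixes $w$. For $g,h\in\Omega$,
\[
\kappa(ga^nh)=\kappa(g)a^n\kappa(h)+Pga^n(1-P)h|_E,
\]
and the last term is $o(\rho_j^n)$ on $E_j$. For large $n$ we therefore have $ga^nh\in\Omega$ and
\[
(\kappa(g)a^n\kappa(h))^{-1}\kappa(ga^nh)\in L^\circ.
\]
Thus $Pga^n(1-P)hw=0$ for all large $n$. By the Cayley--Hamilton theorem this also holds for $n=0$. Varying $g$, and using Zariski density and irreducibility, gives $(1-P)hw=0$. Varying $h$ then gives $E_j=V_j$ for each retained $j$.

Consequently $\Gamma|_E\subseteq L$. The normal subgroup $L^\circ$ fixes each $\Gamma w_j$ pointwise, so it is trivial. As a discrete subgroup of the product of $\R$ and a compact group, $L$ is virtually cyclic. But $\Gamma$ acts faithfully on $E$, since the vectors fixed by the kernel form a non-zero rational invariant subspace. This contradicts rigidity.

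\emph{Step 4: lines and subtori.}
Choose $\xi$ in the Lie algebra of $L$ with $\xi w\ne0$, and put $r_n=\norm{a^n\xi w}$, so that $r_n\to\infty$. Since $\xi$ preserves each $E_j$ and $a$ is a similarity there, for fixed $\tau\in\R$ we have
\[
a^n\exp(\tau\xi/r_n)w=a^nw+\tau\,\frac{a^n\xi w}{r_n}+O(1/r_n).
\]
Taking a limit in $T$ shows that $Z$ contains the image of an affine line, and hence a coset of a non-trivial subtorus.

Let $S$ have maximal dimension among the subtori with a coset in $Z$. If its orbit were infinite, a sequence of distinct images $S_i$ would converge to a closed subgroup $S_\infty$ with a coset in $Z$. A character trivial on $S_\infty$ is trivial on $S_i$ for large $i$. The annihilator of $S_\infty$ is finitely generated, so $S_i\subseteq S_\infty$ for large $i$. This forces $\dim S_\infty>\dim S$, which is impossible. So the orbit of $S$ is finite, and $S=T$ by total irreducibility.
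\end{proof}

The next step adapts Furstenberg's use of torsion points \cite{Furstenberg}. We use the standard fact that a point of a minimal system has minimal orbit closure under every finite-index subgroup.

\begin{lemma}\label{lem:thin}
Let $Y$ be a minimal subset of an affine extension $X\times T$. Let $S\le T$ be an invariant subtorus, with Lie algebra $V$, on which the action is rigid. Then either $Y+S=Y$, or there is $\delta>0$ such that
\[
y\in Y,\quad v\in V,\quad\norm v<\delta,\quad y+v\in Y\quad\Longrightarrow\quad v\in V^0.
\]
\end{lemma}

\begin{proof}
The set $Z=\{w\in S:(Y+w)\cap Y\ne\emptyset\}$ is closed and invariant. If no such $\delta$ exists, then $Z=S$ by Proposition~\ref{prop:ID}.

For a torsion point $q\in S$, the stabilizer $G_q$ has finite index. By rigidity it has no finite orbit of non-trivial characters, so it acts ergodically on $S$. There are countably many $q$, so we can choose $w\in S$ with a dense orbit under every $G_q$. Choose $y\in Y$ with $y+w\in Y$.

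Fix $q$, and take a net $g_i\in G_q$ with $g_iw\to q$ and $g_iy\to y'$. Then $y'+q\in Y$. So
\[
\{y''\in\overline{G_qy}:y''+q\in Y\}
\]
is non-empty, closed and $G_q$-invariant. By minimality it contains $y$. Torsion points are dense in $S$, so $y+S\subseteq Y$. The points of $Y$ with this property form a closed invariant set, which must be $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $Y\subsetneq X\times T$ be minimal, and put $B=X\times T/S$. Since $Y$ maps onto $B$, it is not $S$-invariant. So the second alternative of Lemma~\ref{lem:thin} holds. Give $T$ a flat metric whose restriction to $V^0$ is $G$-invariant. After decreasing $\delta$, two points of a fibre $Y_b$ are at distance less than $\delta$ exactly when they differ by a vector of $V^0$ of norm less than $\delta$.

The action preserves these small distances. Hence $Y\to B$ is a distal extension of minimal systems, and such extensions are open \cite{Auslander}. It follows that $Y_b$, viewed as a subset of $T$, depends continuously on $b$ in the Hausdorff metric.

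Call two points of $Y_b$ equivalent if they are joined by a chain in $Y_b$ with steps shorter than $\delta$. This relation is $G$-invariant, and its classes are compact. If $S$ is covered by $N_0$ sets of diameter less than $\delta$, then each fibre has at most $N_0$ classes, and a shortest chain has at most $2N_0$ points. So the class of $y$ has the form $y+C$, where $C$ lies in the closed ball of radius $2N_0\delta$ in $V^0$. By rigidity $V^0$ contains no non-zero lattice vector, so this ball embeds in $S$. Define the \emph{center} of the class to be $y$ plus the circumcenter of $C$. It is independent of $y$, and it is $G$-equivariant.

We claim that the centers vary continuously. Let $m(b)$ be the number of classes in $Y_b$. For some $\delta'<\delta$, each class of $Y_b$ is connected by chains with steps shorter than $\delta'$. If $b'$ is close to $b$, the points of $Y_{b'}$ near a given class of $Y_b$ therefore lie in one class. Thus $m(b')\le m(b)$. An invariant semicontinuous function on a minimal system is constant, say $m(b)=m$. So the classes of $Y_{b'}$ converge individually to those of $Y_b$ as $b'\to b$. Their lifts to the above ball converge, and so do their centers.

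Let $\sigma(b)\in T$ be the sum of the $m$ centers in the fibre over $b$. It is continuous, and $\sigma(gb)=g\sigma(b)+m\,c(g,x)$ for $b$ over $x$. Therefore
\[
f\colon X\times T\to S,\qquad f(x,t)=mt-\sigma(x,t+S),
\]
is continuous and satisfies
\[
f(g(x,t))=gf(x,t),\qquad f(x,t+w)=f(x,t)+mw\quad(w\in S).
\]

Each map $f(x,\cdot)$ is homotopic to a unique homomorphism $\pi_x\colon T\to S$. Its restriction to $S$ is multiplication by $m$, so it is surjective. The map $x\mapsto\pi_x$ is locally constant, and $\pi_{gx}=g\pi_xg^{-1}$. Fix one of its finitely many values $\pi$. Let $X'$ be the set where this value is taken, and let $G'$ be the stabilizer of $X'$.

On $X'\times T$ there is a unique decomposition
\[
f(x,t)=\pi(t)-s(x)+\varphi(x,t),
\]
with $s\colon X'\to S$ and $\varphi\colon X'\times T\to V$ continuous and $\int_T\varphi(x,t)\,dt=0$. To obtain it, lift the null-homotopic map $t\mapsto f(x,t)-f(x,0)-\pi(t)$ to $V$ and subtract its mean. Now substitute the decomposition into $f(gx,gt+c(g,x))=gf(x,t)$ for $g\in G'$. Affine automorphisms preserve Haar measure, so uniqueness gives $\pi(c(g,x))-s(gx)=-g\,s(x)$.
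\end{proof}

\section{Simplicity for groups of integer matrices}

We now prove Theorem~\ref{thm:A}. Put $M=I(A)$. By Section~\ref{sec:env}, we may work with $M\rtimes G$. The first direction holds for every discrete group.

\begin{proposition}\label{prop:sufficient}
Each of {\rm(C1)}, {\rm(E)} and {\rm(R)} implies that $M\rtimes G$ is not simple.
\end{proposition}

\begin{proof}
Under (C1), the crossed product is not prime. So let $(G_0,H,p,u)$ witness (E) or (R). Both conditions persist if we replace $G_0$ by its normal core in $G$ and intersect $H$ with this core. By Lemma~\ref{lem:index}(1), we may also assume that $Mp$ is $G_0$-simple. Let $X\times T$ be the affine extension given by \eqref{eq:affine}. We first show that it is not minimal.

Under (E), the set $X\times\{0\}$ is invariant.

Under (R), write $G_0=C\langle a\rangle$ with $C=C_{G_0}(H)$. By \eqref{eq:affine}, $C$ does not change the $T$-coordinate. The linear part of $a$ has an invariant line or plane $W$ on which, for a suitable flat metric, it is a similarity of ratio $\rho>1$. Choose $m$ so that the unit ball of $W$ contains $m+1$ closed balls of radius $\rho^{-m}$, at mutual distances at least some $\eta>0$. Choose $r>0$ with $2\rho^mr$ smaller than the injectivity radius of $T$, and let $U\subseteq T$ be a non-empty open set of diameter less than $\eta r$.

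By a \emph{disc} we mean a translate, in one fibre, of the closed $r$-ball of $W$. A disc contains $m+1$ small discs of radius $\rho^{-m}r$ that are $\eta r$-separated. For each $0\le j<m$, at most one of them has an $a^j$-image meeting $X\times U$. So one small disc avoids $X\times U$ at all of these times, and its $a^m$-image is again a disc. Iteration and compactness give a point whose forward $a$-orbit avoids $X\times U$. The full $a$-orbit of any of its $\omega$-limit points also avoids $X\times U$, and hence so does the $G_0$-orbit of that limit point.

In both cases the same argument applies to the subgroup $H^k$ of $k$th powers. Taking preimages, we obtain non-empty proper closed invariant sets $Y_k\subseteq X\times T$ that are invariant under translation by the $k$-torsion of $T$. Since $X$ is minimal, no $Y_k$ is invariant under all translations. So infinitely many $Y_k$ are distinct. The corresponding ideals of the center generate distinct invariant ideals of $Mp\rtimes H$, and hence distinct ideals of $M\rtimes G_0$. By Lemma~\ref{lem:index}(2), $M\rtimes G$ is not simple.
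\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $M\rtimes G$ is not simple, and that (C1), (E) and (R) all fail. We derive a contradiction. Let $G_1$, $R$ and $N$ be as in Section~\ref{sec:linear}.

\emph{Reduction to a free abelian subgroup.}
Since (C1) fails, $M\rtimes G$ is prime. By Lemma~\ref{lem:index}(1) and (3), there is a $G_1$-simple summand $Mp$ such that $Mp\rtimes G_1$ is not simple. By \eqref{eq:radical}, $Mp\rtimes R$ has a non-trivial $G_1$-invariant ideal $J$.

We have $\Delta_{G_1}(Mp)=\{e\}$. Indeed, any other element $t$ of this set has infinite order, and would give (E) with $H=\langle t\rangle$ and $G_0=C_{G_1}(t)$. Proposition~\ref{prop:intersection} with $D=G_1$ now shows that $J$ meets $Mp\rtimes N$ non-trivially. In the torsion-free nilpotent group $N$, only central elements have finite conjugacy class. Applying the same proposition with $D=N$ to the successive terms of the upper central series, we find that $J$ meets $Mp\rtimes Z(N)$ non-trivially.

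Call $(G_0,p,H)$ \emph{singular} if $G_0\le G$ has finite index, $Mp$ is a non-zero $G_0$-simple summand, $H\lhd G_0$ is free abelian of finite rank, and $Mp\rtimes H$ is not $G_0$-simple. We have shown that a singular triple exists. Choose one with $H$ of least rank. This rank is positive.

Singularity persists when we pass to a finite-index subgroup $G_0'$ containing $H$ and to a non-zero $G_0'$-simple summand $Mp'$ of $Mp$. Indeed, a non-trivial invariant ideal remains non-zero when cut by $p'$, because finitely many translates of $p'$ cover $p$. It remains proper because it meets $Mp$ trivially.

Among the subgroups $K<H$ with finite-index normalizer and with $H/K$ non-trivial and torsion-free, choose one of maximal rank. After passing to its normalizer, we may assume that $K\lhd G_0$. The action on $\widehat{H/K}$ is then totally irreducible. Let $D$ be its kernel.

\emph{Case 1: $G_0/D$ is virtually cyclic.}
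If $H\cap\Delta_D(Mp)\subseteq K$, then Proposition~\ref{prop:intersection} makes $(G_0,p,K)$ singular, contrary to the choice of $H$. So there is $h_0\in(H\cap\Delta_D(Mp))\setminus K$.

Let $H_f$ be the subgroup of elements of $H$ with finite $D$-class, and let $D'=C_D(H_f)$. Both are normal in $G_0$. Since $H_f$ is finitely generated, $D'$ has finite index in $D$. Apply Lemma~\ref{lem:constant} to $H_f\le D'$ and $h_0$. We obtain an inner datum $(G_0',H',p',u)$ with $h_0\in H'$, such that $D'\le G_0'$ centralizes $H'$ and fixes every $u_h$. After shrinking $G_0'$, the group $G_0'/D'$ is trivial or infinite cyclic. If it is trivial, then (E) holds.

Otherwise, a generator $a$ acts on $H/K$ with infinite order. It has an eigenvalue of modulus greater than $1$. If it did not, Kronecker's theorem would give a power of $a$ with a non-zero fixed vector, and irreducibility would make that power trivial. The image of $H'$ in $H/K$ is non-zero and invariant, so it has finite index. Hence the same eigenvalue occurs on $H'$. It follows that $C_{G_0'}(H')=D'$ and that (R) holds. Either way we have a contradiction.

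\emph{Case 2: $G_0/D$ is not virtually cyclic.}
Apply Lemma~\ref{lem:constant} with $H$ in the role of both subgroups and with $h_0=e$. Proposition~\ref{prop:intersection} shows that the resulting triple $(G_0',p',H')$ is singular. So $H'$ has finite index in $H$. Passing to this triple, and replacing $K$ by $K\cap H'$, we may assume that $(G_0,H,p,u)$ is an inner datum.

Let $X\times T$ be its affine extension, and let $S=K^\perp\le T$. The action on $S=\widehat{H/K}$ is rigid. By Lemma~\ref{lem:center}, $X\times T$ is not minimal. The triple $(G_0,p,K)$ is not singular, so by the same lemma $X\times T/S$ is minimal. Let $G'$, $X'$, $\pi$ and $s$ be given by Theorem~\ref{thm:B}. We may assume that $G'$ contains $H$, which acts trivially on $X\times T$.

The characters $h=\chi\circ\pi$, for $\chi\in\widehat S$, form a non-trivial subgroup $H''\le H$ that is normal in $G'$. Put $p''=1_{X'}$ and $u''_h=(\chi\circ s)u_hp''$. Then $(G',H'',p'',u'')$ is an inner datum, and $(u''_h)^*\lambda_h$ is the function
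\[
(x,t)\longmapsto\chi(\pi(t)-s(x))
\]
on $X'\times T$. The map $(x,t)\mapsto\pi(t)-s(x)$ is equivariant for the linear action on $S$. Hence $g\cdot u''_h=u''_{ghg^{-1}}$ for all $g\in G'$. This is (E), a contradiction.

The converse is Proposition~\ref{prop:sufficient}.
\end{proof}

\section{Special cases and an example}

\subsection{Simple coefficient algebras}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Here $I(A)$ is a factor, and a unitary of $I(A)$ implementing an automorphism of $A$ belongs to $A$ \cite[Proposition~8.1]{GU}. So it suffices to show that (R) implies (E).

Let $a$ be the generator in (R). Replace $H$ by the subgroup annihilated by $Q(a)$, where $Q$ is the minimal polynomial of the eigenvalue in question. Then $a-1$ is surjective on $T=\widehat H$. Since $X$ is a point, the affine map induced by $a$ on $T$ has a fixed point $t_0$, which is then fixed by $G_0$. By \eqref{eq:affine}, the unitaries $t_0(h)u_h$ satisfy (E).
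\end{proof}

\subsection{Twisted group C*-algebras}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Let $A$ be the Calkin algebra of $\ell^2(G)\otimes\ell^2(\mathbb N)$, and let $v\colon G\to U(A)$ come from the regular $\bar\sigma$-representation. For the action $\Ad v$, we have
\[
A\rtimes G\cong A\otimes_{\min}C^*_\lambda(G,\sigma),\qquad v_g^*\lambda_g\longmapsto1\otimes w_g.
\]
This algebra is simple exactly when $C^*_\lambda(G,\sigma)$ is. The unitaries implementing $g$ are the scalar multiples of $v_g$. So (C1) says that Kleppner's condition fails, and (E) becomes the second condition on putting $z_h=u_h^*\lambda_h$. Now apply Corollary~\ref{cor:C}.
\end{proof}

\subsection{Rank one versus rank two}\label{sec:example}

Let $a\in\GL_d(\Z)$ have an eigenvalue of modulus greater than $1$. By Theorem~\ref{thm:A}, a crossed product by $\Z^d\rtimes_a\Z$ is never simple if $\Z^d$ acts through commuting unitaries of $A$. With two matrices the situation changes.

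\begin{proposition}
Let $\Gamma\le\GL_d(\Z)$ be isomorphic to $\Z^2$, and put $H=\Z^d$ and $G=H\rtimes\Gamma$. There is an action of $G$ on a unital separable C*-algebra $A$ such that $H$ acts through a homomorphism $H\to U(A)$ and $A\rtimes G$ is simple.
\end{proposition}

\begin{proof}
We first construct a minimal affine extension with fibre $T=\widehat H$. Let $\Gamma=\Z^2$ act on $T^\Gamma$ by shifts. The map $t\mapsto\hat t=(\gamma t)_\gamma$ embeds $T$ equivariantly in $T^\Gamma$.

We define blocks $B_k\colon Q_k\to T$ on squares $Q_k=[0,L_k)^2\cap\Z^2$, starting with $L_1=1$. Choose $\varepsilon_k>0$ such that $\hat t$ and $\hat t'$ are $1/k$-close on $Q_k$ whenever $t$ and $t'$ are $\varepsilon_k$-close. Put $L_{k+1}=nL_k$. On the subsquare of side $L_k$ with corner $\gamma\in L_k\Z^2\cap Q_{k+1}$, let $B_{k+1}$ be a copy of $B_k+\hat t_\gamma$. We choose $n\geq2$ and the points $t_\gamma$ so that
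\begin{equation}\label{eq:dense}
\{t_\gamma+\gamma t\}_\gamma\text{ is $\varepsilon_k$-dense in $T$ for every }t\in T.
\end{equation}
Independent Haar-random $t_\gamma$ achieve this for large $n$. For fixed $t$, the probability that $\varepsilon_k/2$-density fails is $O(e^{-cn^2})$. Since $\norm\gamma\le e^{O(n)}$, it suffices to check $e^{O(n)}$ values of $t$.

Let $\Omega\subseteq T^\Gamma$ consist of the configurations whose finite patterns are limits of patterns occurring in the blocks $B_k+\hat t$. This set is non-empty, closed, and invariant under shifts and under $T$. Each $B_k+\hat t$ occurs in some $B_{k+1}+\hat t'$. By \eqref{eq:dense}, it occurs up to an error of $1/k$ in every $B_{k+1}+\hat t'$. Every element of $\Omega$ contains a block $B_{k+1}+\hat t'$, so $\Omega$ is minimal. With $X=\Omega/T$, evaluation at $0$ identifies $\Omega$ with an affine extension $X\times T$.

Let $T_0$ be the torsion subgroup of $T$, and put
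\[
A=C(\Omega)\rtimes T_0=C(X)\otimes B,\qquad B=C(T)\rtimes T_0.
\]
The algebra $B$ is simple, so the natural action of $\Gamma$ on $A$ is minimal. For $h\in H$, let $u_h\in C(\Omega)$ be the character $h$ of the $T$-coordinate. Then $\gamma\cdot u_h$ and $u_{\gamma h}$ differ by a central unitary. So the automorphisms $\Ad u_h$ extend the action to $G$.

We have $A\rtimes H=C(X\times T)\otimes B$. By \eqref{eq:affine}, the assignment $z_h\mapsto u_h^*$ identifies its center equivariantly with $C(\Omega)$. Hence $A\rtimes H$ is $G$-simple. So is $I(A)\rtimes H$, because each of its non-zero ideals meets $A\rtimes H$ \cite[Theorem~2.12]{GU}.

Finally, $\Gamma$ acts faithfully on $H$, so every element of $G$ with finite conjugacy class lies in $H$. Proposition~\ref{prop:intersection}, with $D=L=G$ and $K=H$, shows that $I(A)\rtimes G$ is simple. Therefore $A\rtimes G$ is simple.
\end{proof}

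\begin{thebibliography}{99}

\bibitem{AKN} T.~Amrutam, F.~Khosravi and Z.~Naghavi, \emph{Unique equivariant pseudo expectation and generalized Powers averaging for crossed product}, arXiv:2609.35567.

\bibitem{Auslander} J.~Auslander, \emph{Minimal flows and their extensions}, North-Holland, 1988.

\bibitem{Bedos} E.~B\'edos, \emph{Discrete groups and simple C*-algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{109} (1991).

\bibitem{BO} E.~B\'edos and T.~Omland, \emph{On reduced twisted group C*-algebras that are simple and/or have a unique trace}, J. Noncommut. Geom. \textbf{12} (2018).

\bibitem{BQ} Y.~Benoist and J.-F.~Quint, \emph{Random walks on reductive groups}, Springer, 2016.

\bibitem{Berend} D.~Berend, \emph{Multi-invariant sets on tori}, Trans. Amer. Math. Soc. \textbf{280} (1983).

\bibitem{BrayKennedy} T.~Bray and M.~Kennedy, \emph{Simplicity of reduced crossed products}, arXiv:2608.17025.

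\bibitem{BKKO} E.~Breuillard, M.~Kalantar, M.~Kennedy and N.~Ozawa, \emph{C*-simplicity and the unique trace property for discrete groups}, Publ. Math. IH\'ES \textbf{126} (2017).

\bibitem{Bryder} R.~S.~Bryder, \emph{Injective envelopes and the intersection property}, J. Operator Theory \textbf{87} (2022).

\bibitem{BK} R.~S.~Bryder and M.~Kennedy, \emph{Reduced twisted crossed products over C*-simple groups}, Int. Math. Res. Not. (2018).

\bibitem{Furstenberg} H.~Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory \textbf{1} (1967).

\bibitem{GU} S.~Geffen and D.~Ursu, \emph{Simplicity of crossed products by FC-hypercentral groups}, arXiv:2304.07852.

\bibitem{GS} Y.~Guivarc'h and A.~N.~Starkov, \emph{Orbits of linear group actions, random walks on homogeneous spaces and toral automorphisms}, Ergodic Theory Dynam. Systems \textbf{24} (2004).

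\bibitem{Hamana} M.~Hamana, \emph{Injective envelopes of C*-dynamical systems}, Tohoku Math. J. \textbf{37} (1985).

\bibitem{KK} M.~Kalantar and M.~Kennedy, \emph{Boundaries of reduced C*-algebras of discrete groups}, J. Reine Angew. Math. \textbf{727} (2017).

\bibitem{Kawabe} T.~Kawabe, \emph{Uniformly recurrent subgroups and the ideal structure of reduced crossed products}, arXiv:1701.03413.

\bibitem{KKS} M.~Kennedy, L.~Kroell and C.~F.~Sehnem, \emph{Primality and the ideal intersection property for reduced crossed products}, arXiv:2504.14454.

\bibitem{KS} M.~Kennedy and C.~Schafhauser, \emph{Noncommutative boundaries and the ideal structure of reduced crossed products}, Duke Math. J. \textbf{168} (2019).

\bibitem{Muchnik} R.~Muchnik, \emph{Semigroup actions on $\T^n$}, Geom. Dedicata \textbf{110} (2005).

\bibitem{OP} D.~Olesen and G.~K.~Pedersen, \emph{Applications of the Connes spectrum to C*-dynamical systems}, J. Funct. Anal. \textbf{30} (1978).

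\bibitem{Parry} W.~Parry, \emph{Compact abelian group extensions of discrete dynamical systems}, Z. Wahrsch. Verw. Gebiete \textbf{13} (1969).

\bibitem{Passman} D.~S.~Passman, \emph{The algebraic structure of group rings}, Wiley, 1977.

\bibitem{Prasad} G.~Prasad, \emph{$\R$-regular elements in Zariski-dense subgroups}, Quart. J. Math. Oxford \textbf{45} (1994).

\bibitem{Wang} Z.~Wang, \emph{Rigidity of commutative non-hyperbolic actions by toral automorphisms}, Ergodic Theory Dynam. Systems \textbf{32} (2012).

\end{thebibliography}
\end{document}
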